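\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\M}{\mathcal M}
\newcommand{\Hom}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tH}{\widetilde H}
\newcommand{\tE}{\widetilde E}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\PS}{\ensuremath{(\mathrm{PS})_c}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Arbitrarily many higher critical points for elliptic problems with combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

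\begin{document}
\maketitle

\begin{abstract}
We prove a critical point theorem that contains Perera's theorem on pairs of higher critical points together with a dual version of it. For problems with combined nonlinearities that need not be odd, it replaces the known pair of solutions by a number of solutions that tends to infinity as the concave term becomes small, with nontrivial critical groups in arbitrarily high dimensions. Examples show that, in the abstract setting, this cannot be improved to infinitely many solutions. At critical growth we obtain arbitrarily many negative energy solutions with no dimension or nonresonance condition. In the semilinear case we also remove both conditions for the positive energy solution.
\end{abstract}

\section{Introduction and statement of results}

This paper is concerned with the number of solutions of
\begin{equation} \label{prob}
\left\{\begin{aligned}
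- \Delta_p u & = \lambda |u|^{p-2} u + \mu f(x,u) + |u|^{q-2} u && \text{in } \Omega\\
u & = 0 && \text{on } \partial \Omega
\end{aligned}\right.
\end{equation}
and of related problems. Here $\Omega \subset \R^N$ is a bounded domain, $\lambda, \mu > 0$, and $1 < p < q < \infty$ with $q \le p^\ast$, where $p^\ast = Np/(N-p)$ if $p < N$ and $p^\ast = \infty$ otherwise. The Carath\'eodory function $f$ satisfies
\begin{gather}
f(x,t) = |t|^{\sigma-2} t + o(|t|^{\sigma-1}) \quad \text{as } t \to 0, \text{ uniformly a.e.\ in } \Omega, \label{f1}\\
|f(x,t)| \le C\, (|t|^{\theta-1} + 1) \quad \text{for a.a.\ } x \in \Omega \text{ and all } t \in \R \label{f2}
\end{gather}
for some $1 < \sigma < p < \theta < q$. It is not assumed to be odd. With $F(x,t) = \int_0^t f(x,s)\, ds$, the energy on $W^{1,p}_0(\Omega)$ is
\[
E_\mu(u) = \int_\Omega \left(\frac{1}{p} |\nabla u|^p - \frac{\lambda}{p} |u|^p - \mu F(x,u) - \frac{1}{q} |u|^q\right) dx.
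\]
The study of such problems for $\lambda$ below the first eigenvalue $\lambda_1$ of $- \Delta_p$ goes back to Garc\'{\i}a Azorero and Peral Alonso \cite{GP91} and Ambrosetti et al.\ \cite{ABC}, where oddness is used to obtain infinitely many solutions. Without oddness, and for $\lambda \ge \lambda_1$, the closest result is due to Perera \cite{P} (see also Candito et al.\ \cite{CMP}). Assuming that $F(x,t) > 0$ for $t \ne 0$, he obtained for small $\mu$ one solution of negative energy and one of positive energy. When $q = p^\ast$ he also required that $N \ge p^2$ and that $\lambda$ is not an eigenvalue. The later perturbation theorem in \cite{P2} likewise produces a pair of solutions. We will show that the number of solutions is in fact unbounded as $\mu \to 0$.

We begin with the underlying critical point theorem. Let $W$ be a Banach space and let $\M = \set{u \in W : \gamma(u) = 1}$, where $\gamma$ is continuous, $\gamma(tu) = |t|\, \gamma(u)$, and $C^{-1} \norm{u} \le \gamma(u) \le C \norm{u}$. For $I \subset [0,\infty)$ and $X \subset \M$, write $IX = \set{tu : t \in I,\, u \in X}$. A set $X$ is \emph{contractible in} a nonempty set $Y \supset X$ if the inclusion is homotopic to a constant map. The cohomological index $i$ and the critical groups $C^j(E,u)$ are recalled in Section \ref{S2}.

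\begin{theorem} \label{T1}
Let $A_0$ and $B_0$ be disjoint symmetric subsets of $\M$, with $B_0$ closed and
\[
i(A_0) = i(\M \setminus B_0) = k < \infty.
\]
Let $A_0$ be contractible in $A_1 \subset \M$ and let $0 \le r < \rho < R$. Consider either of the following configurations.
\begin{enumerate}
\item[{\rm (I)}] $d = k$ and
\[
A = rA_1 \cup [r,R] A_0 \cup RA_1, \quad A^\ast = [r,R] A_1, \quad B = \rho B_0, \quad B^\ast = [0,\rho] B_0.
\]
\item[{\rm (II)}] $d = k - 1 \ge 0$, $B_1 \supset B_0$ is a closed subset of $\M$ such that $\M \setminus B_1$ is contractible in $\M \setminus B_0$, and
\[
A = \rho A_0, \quad A^\ast = rA_1 \cup [r,\rho] A_0, \quad B = [0,R] B_0 \cup RB_1, \quad B^\ast = [0,R] B_1.
\]
\end{enumerate}
Let $E \in C^1(W,\R)$ be bounded below on $B^\ast$ and above on $A^\ast$, with $\sup_A E < \inf_B E$, and set
\[
I_0 = \big[\inf\nolimits_{B^\ast} E,\, \sup\nolimits_A E\big], \qquad I_1 = \big[\inf\nolimits_B E,\, \sup\nolimits_{A^\ast} E\big].
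\]
For $j = 0, 1$, if $E$ satisfies \PS{} for all $c$ in a neighborhood of $I_j$, then $E$ has a critical point $u_j$ with $E(u_j) \in I_j$. If only finitely many critical points have their values in that neighborhood, then one can take $C^{d+j}(E,u_j) \ne 0$.
\end{theorem}

Case (I), with $A_1$ a cone over $A_0$, is the main theorem of \cite{P} for closed $\M$. It describes a functional that has a maximum in the radial direction. Case (II) is its dual and describes a radial minimum. We will use both, at infinitely many indices $k$.

Now let $W$ be reflexive and infinite dimensional. Denote by $\Hom_s$ the class of weakly sequentially continuous $K : W \to \R$ such that $K(tu) = |t|^s K(u)$ and $K(u) > 0$ for $u \ne 0$. We consider $C^1$-functionals
\begin{equation} \label{Emu}
E_\mu(u) = \frac{1}{p} \norm{u}^p - \lambda J(u) - \mu F(u) - G(u), \quad u \in W,
\end{equation}
where $p > 1$, $J \in \Hom_p$, $\lambda \in \R$, and $\mu > 0$, under one of the following hypotheses:
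\begin{enumerate}
\item[$(H_1)$] $F(u) = F_0(u) + o(\norm{u}^\sigma)$ and $G(u) = o(\norm{u}^p)$ as $u \to 0$, where $F_0 \in \Hom_\sigma$ and $1 < \sigma < p$,
\item[$(H_2)$] $F$ is bounded on bounded sets and $G \in \Hom_q$ for some $q > p$.
\end{enumerate}
Thus only the leading terms are required to be even. Hypothesis $(H_1)$ holds in every application in \cite{P}, and $(H_2)$ holds in every subcritical one. Our main result is the following.

\begin{theorem} \label{T2}
\begin{enumerate}
\item[{\rm (i)}] Assume $(H_1)$, and that for small $\mu$, $E_\mu$ satisfies \PS{} for all $c < 0$. There are numbers $a_1 < a_2 < \cdots < 0$ and integers $k_1 < k_2 < \cdots$ with the following property. For each $m$ there is $\mu_m > 0$ such that for $0 < \mu < \mu_m$, $E_\mu$ has critical points $u_1,\dots,u_m$ with
\[
a_j < \mu^{-p/(p - \sigma)} E_\mu(u_j) < a_{j+1}.
\]
\item[{\rm (ii)}] Assume $(H_2)$, and that for small $\mu$, $E_\mu$ satisfies \PS{} for all $c > 0$. There are numbers $0 < b_1 < b_2 < \cdots$ and integers $l_1 < l_2 < \cdots$ with the following property. For each $m$ there is $\mu_m > 0$ such that for $0 < \mu < \mu_m$, $E_\mu$ has critical points $v_1,\dots,v_m$ with
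\[
b_j < E_\mu(v_j) < b_{j+1}.
\]
\end{enumerate}
If the $j$th energy range contains only finitely many critical points, then one can take $C^{k_j}(E_\mu,u_j) \ne 0$, respectively $C^{l_j}(E_\mu,v_j) \ne 0$.
\end{theorem}

\begin{remark}
The principle that many critical values of an even functional survive a small perturbation is known; see Bahri and Berestycki \cite{BB}, Degiovanni and Lancelotti \cite{DL95}, Li and Liu \cite{LL}, and Kajikiya \cite{K13}. The existence statement in (ii) is close to those results. In (i) the term that breaks the symmetry is the same term that creates the solutions, and the limiting functional need not be coercive. We deal with this by a rescaling and Theorem \ref{T1} (II), which also gives the critical groups.
\end{remark}

One would like to drop the evenness of the leading terms, and to obtain infinitely many solutions for a fixed $\mu$. Neither is possible in this generality.

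\begin{theorem} \label{T3}
On $W = \ell^2$, with $p = 2$, there are two families of functionals \eqref{Emu} that satisfy \PS{} for all $c$, as well as the hypotheses $(A_1)$--$(G_4)$ of \cite[Theorem 1.2]{P}, such that:
\begin{enumerate}
\item[{\rm (i)}] the first has at most two nontrivial critical points for all $0 < \lambda \le 1/4$ and $\mu > 0$,
\item[{\rm (ii)}] the second satisfies $(H_1)$ and $(H_2)$, and has only finitely many critical points for all $\lambda \in \R$ and $\mu > 0$.
\end{enumerate}
\end{theorem}

Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S3}, together with the next two applications. These need no sign condition on $F$.

\begin{theorem} \label{T4}
Assume \eqref{f1} and \eqref{f2}, and let $\lambda > 0$. For each $m$ there is $\mu_m > 0$ such that for $0 < \mu < \mu_m$, problem \eqref{prob} has $m$ solutions with distinct negative energies. If $q < p^\ast$, it also has $m$ solutions with distinct positive energies.
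\end{theorem}

In particular, the critical problem has arbitrarily many solutions for all $1 < p < N$ and all $\lambda > 0$. The other two problems in \cite{P} are the Kirchhoff type problem
\begin{equation} \label{kir}
- \Big(\int_\Omega |\nabla u|^2\, dx\Big) \Delta u = \lambda u^3 + \mu f(x,u) + |u|^{q-2} u, \quad u \in H^1_0(\Omega),
\end{equation}
where $N \le 3$ and $1 < \sigma < 4 < \theta < q < 2^\ast$, and the fractional problem
\begin{equation} \label{frac}
(- \Delta)_p^s\, u = \lambda |u|^{p-2} u + \mu f(x,u) + |u|^{p_s^\ast - 2} u, \quad u \in W^{s,p}_0(\Omega),
\end{equation}
where $\Omega$ is Lipschitz, $0 < s < 1$, $N > sp$, and $1 < \sigma < p < \theta < p_s^\ast = Np/(N - sp)$.

\begin{theorem} \label{T5}
Assume \eqref{f1} and \eqref{f2}, and let $\lambda > 0$. Given $m$, for all sufficiently small $\mu > 0$, problem \eqref{kir} has $m$ solutions of negative energy and $m$ solutions of positive energy, and problem \eqref{frac} has $m$ solutions of negative energy.
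\end{theorem}

It remains to consider positive energy solutions of \eqref{prob} when $q = p^\ast$. Let $S$ be the best Sobolev constant and let $c^\ast = S^{N/p}/N$. In Section \ref{S4} we remove the dimension and nonresonance conditions in two cases.

\begin{theorem} \label{T6}
Let $1 < p < N$ and $q = p^\ast$, and assume \eqref{f1}, \eqref{f2}, and $F \ge 0$. If $p = 2$ and $\lambda > 0$, or if $p$ is arbitrary and $0 < \lambda < \lambda_1$, then for all sufficiently small $\mu > 0$, problem \eqref{prob} has a solution with $0 < E_\mu(u) < c^\ast$.
\end{theorem}

\begin{remark}
This includes $p = 2$, $N = 3$ with any $\lambda > 0$, and $p = 2$, $N = 4$ at resonance. The idea of adding a bubble to a first solution comes from Tarantello \cite{T} and \cite{ABC}; see \cite{GP94} for the $p$-Laplacian. For $\lambda \ge \lambda_1$ our first solution is not a local minimizer, and we find it as a limit of rescaled solutions of almost least energy.
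\end{remark}

Our last result, proved in Section \ref{S5}, uses a compactness property of the unperturbed equation:
\begin{enumerate}
\item[$(C)$] if $p < s_n \le p^\ast$, $s_n \to p^\ast$, and $(u_n)$ is a bounded sequence in $W^{1,p}_0(\Omega)$ with $- \Delta_p u_n = \lambda |u_n|^{p-2} u_n + |u_n|^{s_n - 2} u_n$, then $(u_n)$ has a convergent subsequence.
\end{enumerate}
For $p = 2$, $N \ge 7$, smooth $\Omega$, and $\lambda > 0$, Devillanova and Solimini \cite[Theorem 1.1]{DS} proved that an $H^1_0$-bounded set of such solutions, with exponents in $[2,2^\ast]$, is bounded in $L^\infty(\Omega)$. This implies $(C)$.

\begin{theorem} \label{T7}
Let $1 < p < N$, $q = p^\ast$, and $\lambda > 0$, and assume \eqref{f1}, \eqref{f2}, and $(C)$. Given $m$, for all sufficiently small $\mu > 0$, problem \eqref{prob} has $m$ solutions with distinct positive energies. In particular, this holds if $p = 2$, $N \ge 7$, and $\Omega$ is smooth.
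\end{theorem}

\begin{remark}
For $N > p^2 + p$, compactness of solutions of the subcritical approximations is due to Cao et al.\ \cite{CPY}. Our proof also uses $(C)$ for the constant sequence $s_n = p^\ast$, so we keep it as a hypothesis when $p \ne 2$.
\end{remark}

Two questions are not settled here. First, the examples in Theorem \ref{T3} are nonlocal, and we do not know whether the local problem \eqref{prob} always has infinitely many solutions. For semilinear sublinear equations this is known when the non-odd term vanishes to sufficiently high order \cite{H,K06}. The preprint \cite{LiLi} announces such a result for subcritical semilinear equations with a $C^1$ nonlinearity that is $o(t)$ at zero, which excludes \eqref{f1}. Second, we do not know whether Theorem \ref{T6} holds for all $p \ne 2$ and $\lambda \ge \lambda_1$.

\section{Proof of Theorem \ref{T1}} \label{S2}

We use Alexander--Spanier cohomology with coefficients in $\Z_2$, and the convention $\tH^{-1}(\emptyset) = \Z_2$.

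\begin{definition}[\cite{FR}]
For a symmetric set $X \subset W \setminus \set{0}$, let $\omega \in H^1(X/\Z_2)$ be the characteristic class of the double cover $X \to X/\Z_2$. The index of $X$ is $i(X) = \sup \set{m \ge 1 : \omega^{m-1} \ne 0}$, with $i(\emptyset) = 0$.
\end{definition}

We have $i(X) \le i(Y)$ if there is an odd continuous map from $X$ to $Y$, and $i(S^{n-1}) = i(\R^n \setminus \set{0}) = n$.

\begin{definition}
Let $E^c = \set{u \in W : E(u) \le c}$. The critical groups of $E$ at an isolated critical point $u$ at the level $c$ are $C^j(E,u) = H^j(E^c,E^c \setminus \set{u})$.
\end{definition}

We will use the following fact \cite[Proposition 3.13]{PAO}. If \PS{} holds for $c \in [a,b]$ and $H^j(E^b,E^a) \ne 0$, then $[a,b]$ contains a critical value. If moreover $a$ and $b$ are regular values and only finitely many critical points lie between these levels, then $C^j(E,u) \ne 0$ for one of them.

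The next lemma is known (compare \cite{DL07,PAO}). Put $U = \M \setminus B_0$.

\begin{lemma} \label{Lxi}
There is $\xi \in \tH^{k-1}(U)$ with $\xi|_{A_0} \ne 0$.
\end{lemma}

\begin{proof}
If $k = 0$, both sets are empty. Let $k \ge 1$. The Gysin sequence
\[
H^{k-1}(U) \xrightarrow{\ \tau\ } H^{k-1}(U/\Z_2) \xrightarrow{\ \cup\, \omega\ } H^k(U/\Z_2)
\]
is exact and $\omega^k = 0$, so $\omega^{k-1} = \tau \xi$ for some $\xi$. By naturality, $\tau(\xi|_{A_0}) = \omega^{k-1}|_{A_0/\Z_2} \ne 0$. When $k = 1$, $\tau$ annihilates constants, so the reduced class of $\xi|_{A_0}$ is also nonzero.
\end{proof}

It follows that $B_0 \ne \emptyset$, since otherwise $A_0$ would be contractible in $U$. Hence $0 \in B^\ast$ in both cases, and $0 \in B$ in case (II). We also write $\xi$ for its pullback to any subset of $(0,\infty) U$ under the radial projection.

\begin{theorem} \label{Tlink}
In both configurations there is $\eta \in \tH^d(W \setminus B)$ such that $\eta$ vanishes on $W \setminus B^\ast$ and $\eta|_A$ is not the restriction of a class in $\tH^d(A^\ast)$.
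\end{theorem}

\begin{proof}
Let $X_+ = W \setminus B^\ast$.

(I) Let $X_- = \set{\gamma < \rho} \cup (0,\infty) U$. The open sets $X_\pm$ cover $W \setminus B$ and their intersection is $(0,\infty) U$. Let $\eta = \delta \xi$, where $\delta$ is the Mayer--Vietoris coboundary. By exactness, $\eta|_{X_+} = 0$.

The relatively open sets $A_- = A \cap \set{\gamma < R} \subset X_-$ and $A_+ = A \cap \set{\gamma > r} \subset X_+$ cover $A$. Their intersection $(r,R) A_0$ is contractible in each of them, since $rA_1 \subset A_-$ and $RA_1 \subset A_+$. So the coboundary $\tH^{k-1}((r,R) A_0) \to \tH^k(A)$ is injective. By naturality and Lemma \ref{Lxi}, $\eta|_A \ne 0$.

Suppose that $\eta|_A = \zeta|_A$ with $\zeta \in \tH^k(A^\ast)$. If $r = 0$, then $A^\ast$ is star-shaped and $\zeta = 0$. If $r > 0$, then $A^\ast$ deformation retracts onto $RA_1 \subset A \cap X_+$, where $\zeta = \eta = 0$, so again $\zeta = 0$. This contradicts $\eta|_A \ne 0$.

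(II) Let $U_1 = \M \setminus B_1$ and $X_- = (0,R) U \cup (0,\infty) U_1$. The open sets $X_\pm$ cover $W \setminus B$ and their intersection is $(0,\infty) U_1$. The class $\xi \in \tH^{k-1}(X_-)$ vanishes on this intersection because $U_1$ is contractible in $U$. By the Mayer--Vietoris sequence there is $\eta \in \tH^{k-1}(W \setminus B)$ with $\eta|_{X_-} = \xi$ and $\eta|_{X_+} = 0$. Since $A = \rho A_0 \subset X_-$, we have $\eta|_A \ne 0$. On the other hand, $A$ is contractible in $A^\ast$, so every reduced class on $A^\ast$ vanishes on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{Tlink}, $A$ meets $B^\ast$ and $A^\ast$ meets $B$, so $I_0$ and $I_1$ are nonempty. Take
\[
c_0 < \inf_{B^\ast} E, \qquad \sup_A E < c_1 < \inf_B E, \qquad \sup_{A^\ast} E < c_2.
\]
Then $A \subset E^{c_1} \subset W \setminus B$, so $\eta$ restricts to a nonzero class on $E^{c_1}$. This class vanishes on $E^{c_0} \subset W \setminus B^\ast$, and it does not extend to $E^{c_2} \supset A^\ast$. The exact sequences of the two pairs give
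\[
H^d(E^{c_1},E^{c_0}) \ne 0, \qquad H^{d+1}(E^{c_2},E^{c_1}) \ne 0.
\]
We may take $c_j$ and $c_{j+1}$ arbitrarily close to the endpoints of $I_j$. Since \PS{} holds near $I_j$, it follows that $I_j$ contains a critical value. In the finite case, choose them so that $[c_j,c_{j+1}] \setminus I_j$ contains no critical value, and apply the fact recalled above.
\end{proof}

\section{Proofs of Theorems \ref{T2}, \ref{T3}, \ref{T4}, and \ref{T5}} \label{S3}

Let $\Sigma$ be the unit sphere of $W$. For $K \in \Hom_p$, set
\[
P(u) = \frac{1}{p} \norm{u}^p - \lambda J(u), \qquad Q(u) = \frac{P(u)}{K(u)}, \qquad \Sigma_t = \set{u \in \Sigma : Q(u) \le t}.
\]
The quotient $Q$ is even, continuous, and constant along rays. By reflexivity, $J$ and $K$ are bounded on bounded sets, and a bounded sequence with $K(u_n) \to 0$ converges weakly to $0$.

\begin{lemma} \label{Lsub}
There is $C > 0$ such that
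\begin{equation} \label{gard}
P(u) \ge \frac{1}{2p} \norm{u}^p - C K(u) \quad \forall u \in W.
\end{equation}
For each $t > 0$, $i(\Sigma_t) < \infty$ and $\Sigma_t$ is contractible in $\Sigma_{t'}$ for some $t' > t$. Moreover, $i(\Sigma_t) \to \infty$ as $t \to \infty$.
\end{lemma}

\begin{proof}
If \eqref{gard} fails, there are $u_n \in \Sigma$ with $\lambda J(u_n) > 1/(2p) + n K(u_n)$. Then $K(u_n) \to 0$, so $u_n \wto 0$ and $J(u_n) \to 0$, a contradiction.

By \eqref{gard}, $\Sigma_t$ lies in a set $\set{u : \norm{u} \le 1,\, K(u) \ge c}$ with $c > 0$. This set is weakly compact by the Eberlein--\v{S}mulian theorem and does not contain $0$. So it is covered by finitely many sets $\set{|\ell_j| > 1}$ with $\ell_j \in W^\ast$. Let $\Pi$ be a bounded finite rank projection with kernel $\bigcap_j \ker \ell_j$. Then $\norm{\Pi u}$ is bounded away from zero on $\Sigma_t$, so $i(\Sigma_t)$ is at most the rank of $\Pi$.

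Fix $e \in \ker \Pi \setminus \set{0}$, and deform $u \in \Sigma_t$ linearly to $\Pi u$ and then linearly to $e$. During the first stage the image under $\Pi$ does not change, and the second stage takes place in a compact subset of $W \setminus \set{0}$. So the image of the homotopy is bounded and contains no sequence converging weakly to $0$. Hence $K$ is bounded away from zero on it, and $Q$ is bounded above on it. Projecting radially onto $\Sigma$ gives the required contraction.

The last assertion holds because $Q$ is bounded on the unit sphere of every finite dimensional subspace.
\end{proof}

The function $t \mapsto i(\Sigma_t)$ is nondecreasing and integer valued, so it has finitely many jumps in any bounded interval. Therefore, given $t_0 > 0$, we can choose $t_0 < t_1 < t_2 < t_3$ such that
\begin{equation} \label{choice}
\begin{gathered}
k := i(\Sigma_{t_1}) = i(\Sigma_{t_2}) > i(\Sigma_{t_0}),\\
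\Sigma_{t_0} \text{ is contractible in } \Sigma_{t_1}, \qquad \Sigma_{t_1} \text{ is contractible in } \Sigma_{t_3}.
\end{gathered}
\end{equation}
The level set $\set{K = 1}$ is unbounded. The next lemma provides a bounded substitute for it.

\begin{lemma} \label{LM}
Let $\M = \set{u : \max \set{K(u),\delta \norm{u}^p} = 1}$, where $\delta > 0$ is sufficiently small depending on $t_3$. Let $s > 0$ and $\Phi = P - K^{s/p}$. Then for $u \in \M$, $x \ge 0$, and $0 < t \le t_3$,
\[
Q(u) \le t \implies \Phi(xu) \le t x^p - x^s, \qquad Q(u) \ge t \implies \Phi(xu) \ge t x^p - x^s.
\]
\end{lemma}

\begin{proof}
We have $\Phi(xu) = x^p P(u) - x^s K(u)^{s/p}$. If $K(u) = 1$, then $P(u) = Q(u)$ and both implications are clear. Otherwise $K(u) < 1$ and $\norm{u}^p = 1/\delta$. For small $\delta$, \eqref{gard} then gives $Q(u) > P(u) > t_3$. So the first implication is vacuous and the second holds.
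\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $K = F_0^{p/\sigma}$ and $s = \sigma$ in case (i), and $K = G^{p/q}$ and $s = q$ in case (ii). Given $t_0 > 0$, choose $t_1, t_2, t_3$ as in \eqref{choice} and $\M$ as in Lemma \ref{LM}. Define subsets of $\M$ by
\[
A_0 = \set{Q \le t_1}, \quad A_1 = \set{Q \le t_3}, \quad B_0 = \set{Q \ge t_2}, \quad B_1 = \set{Q \ge t_0}.
\]
By \eqref{choice}, they satisfy the topological hypotheses of Theorem \ref{T1}.

(i) Let $\eps = \mu^{1/(p - \sigma)}$. By $(H_1)$, as $\mu \to 0$,
\[
\tE(u) := \eps^{-p} E_\mu(\eps u) = P(u) - \eps^{-\sigma} F(\eps u) - \eps^{-p} G(\eps u) \to \Phi(u)
\]
uniformly on bounded sets. For $t > 0$, let $\phi(t) = \min_{x \ge 0} (t x^p - x^\sigma)$. This function is negative and strictly increasing, and the minimum point $x(t)$ is strictly decreasing. We use configuration (II) with $r = x(t_3)$, $\rho = x(t_1)$, and $R > \rho$ so large that $t_0 R^p > R^\sigma$. Since $t_1 x^p - x^\sigma$ decreases on $[0,\rho]$, Lemma \ref{LM} gives
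\[
\sup_A \Phi \le \phi(t_1) < \phi(t_2) \le \inf_B \Phi, \qquad \sup_{A^\ast} \Phi \le \phi(t_3).
\]
The sets $A^\ast$ and $B^\ast$ are bounded. So for small $\mu$, Theorem \ref{T1} applies to $\tE$ with $I_1 \subset (\phi(t_0),\phi(t_3 + 1))$. It gives a critical point at a level in this interval, with $C^k \ne 0$ in the finite case.

(ii) Now $E_\mu \to \Phi$ uniformly on bounded sets. Let $\psi(t) = \max_{x \ge 0} (t x^p - x^q)$, which is positive and strictly increasing. We use configuration (I) with $r = 0$, with $\rho$ the maximum point for $t = t_2$, and with $R > \rho$ so large that $t_3 R^p < R^q$. Lemma \ref{LM} gives
\begin{equation} \label{psi}
\sup_A \Phi \le \psi(t_1) < \psi(t_2) \le \inf_B \Phi, \qquad \sup_{A^\ast} \Phi \le \psi(t_3).
\end{equation}
So for small $\mu$, $E_\mu$ has a critical point at a level in $(\psi(t_0),\psi(t_3 + 1))$, with $C^{k+1} \ne 0$ in the finite case.

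In both cases, start with $t_0 = 1$ and repeat the construction with $t_3 + 1$ in place of $t_0$. The resulting intervals are consecutive and do not depend on $\mu$, and the indices increase strictly by \eqref{choice}. The first $m$ steps impose only finitely many smallness conditions on $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $j \ge 1$, let $\lambda_j = j^{1/4}$, $c_j = j^{-5/4}/5$, and $h_j = (c_j/\lambda_j)^{1/2}$. Then $\sum_j c_j < 1$ and $h = (h_j) \in \ell^2$. Set
\[
Tu = (u_j/\lambda_j), \qquad \beta(u) = \langle Tu,u \rangle^{1/2}, \qquad \alpha(u) = \beta(u) + \langle h,u \rangle, \qquad J = \tfrac12 \beta^2.
\]
The operator $T$ is compact and positive definite. By the Cauchy--Schwarz inequality, $c\, \beta \le \alpha \le 2 \beta$ for some $c > 0$. The two families are
\[
\text{(i)} \quad F = \tfrac23 \alpha^{3/2}, \quad G = \tfrac14 \alpha^4, \qquad\qquad \text{(ii)} \quad F = \tfrac23 \beta^{3/2} + \alpha \beta, \quad G = \tfrac14 \beta^4.
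\]
In both cases $F$ and $G$ are $C^1$, have compact derivatives, are positive away from $0$, and are bounded on bounded sets. Moreover, $G(u) = o(\norm{u}^2)$ at $0$, $F \ge c\, \beta^{3/2}$, and $G \ge c\, \beta^4$. These facts give the hypotheses of \cite{P}, with $A_p$ the identity and $B_p = T$. The second family satisfies $(H_1)$ and $(H_2)$. Since
\[
E_\mu(u) - \tfrac13 E_\mu'(u)\, u \ge \tfrac16 \norm{u}^2 + c\, \beta(u)^4 - C\, (1 + \beta(u)^2),
\]
Palais--Smale sequences are bounded, and hence have convergent subsequences.

A nontrivial critical point satisfies $u = \nu\, Tu + s h$, where
\begin{align*}
& \text{(i)} && s = \mu \alpha^{1/2} + \alpha^3, && \nu = \lambda + s/\beta,\\
& \text{(ii)} && s = \mu \beta, && \nu = \lambda + \mu \beta^{-1/2} + 2 \mu + \mu \langle h,u \rangle/\beta + \beta^2.
\end{align*}
Since $s > 0$ and every $h_j \ne 0$, we have $\nu \ne \lambda_j$ and $u_j = s h_j \lambda_j/(\lambda_j - \nu)$ for all $j$. So $\nu$ determines the ray on which $u$ lies, and
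\[
\beta(u)^2 = s^2 g(\nu), \qquad \text{where } g(\nu) = \sum_j \frac{c_j}{(\lambda_j - \nu)^2}.
\]
On a ray $u = te$, $t > 0$, the equation for $\nu$ has the form $C_1 t^{-1/2} + C_2 t^2 = C_3$ with $C_1, C_2 > 0$. By strict convexity it has at most two roots. It remains to count the possible values of $\nu$. Since $\lambda_{j+1} - \lambda_j \le j^{-3/4}/4$,
\begin{equation} \label{gbig}
g(\nu) \ge \tfrac{16}{5}\, j^{1/4} \quad \text{for } \lambda_j < \nu < \lambda_{j+1}.
\end{equation}

In case (i), $\nu > \lambda$ and $(\nu - \lambda)^2 g(\nu) = 1$. The left-hand side is strictly increasing on $(\lambda,1)$. For $\nu > 1$ it is at least $9/5$, by \eqref{gbig} and $\lambda \le 1/4$. So there is at most one value of $\nu$.

In case (ii), $g(\nu) = \mu^{-2}$. By \eqref{gbig}, this has solutions in only finitely many components of $\R \setminus \set{\lambda_1,\lambda_2,\dots}$. Each component contains at most two, since $g$ is strictly convex there.
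\end{proof}

From now on $W = W^{1,p}_0(\Omega)$ and $\norm{u} = |\nabla u|_p$, where $|\cdot|_s$ is the $L^s$-norm. By \eqref{f1} and \eqref{f2}, for each $\delta > 0$,
\begin{equation} \label{fest}
\big|f(x,t) - |t|^{\sigma-2} t\big| \le \delta\, |t|^{\sigma-1} + C_\delta\, |t|^{\theta-1}.
\end{equation}
Recall that $- \Delta_p$ is of type $(S)$: if $u_n \wto u$ and $\langle - \Delta_p u_n,u_n - u \rangle \to 0$, then $u_n \to u$ (see \cite[Proposition 3.2]{P}).

\begin{lemma} \label{LPS}
Let $q = p^\ast$ and $0 < \mu \le 1$, and let $m_\mu$ be the infimum of the critical values of $E_\mu$. Then $m_\mu \ge - C \mu$, and $E_\mu$ satisfies \PS{} for all $c < c^\ast + m_\mu$.
\end{lemma}

\begin{proof}
At a critical point, \eqref{f2} gives
\begin{equation} \label{crit}
E_\mu(u) = E_\mu(u) - \frac1p E_\mu'(u)\, u \ge \frac1N |u|_{p^\ast}^{p^\ast} - C \mu\, (1 + |u|_{p^\ast}^\theta),
\end{equation}
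and the first assertion follows since $\theta < p^\ast$. The second is contained in the proof of \cite[Lemma 4.1]{P}, which uses only \eqref{f2}. It shows that a \PS{} sequence has a subsequence converging weakly to a critical point $u$, with $c = E_\mu(u) + \ell/N$, where $\ell = \lim \norm{u_n - u}^p$ is either $0$ or at least $S^{N/p}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T4} and \ref{T5}]
By \eqref{fest}, $(H_1)$ holds with $F_0(u) = |u|_\sigma^\sigma/\sigma$. If $q = p^\ast$, Lemma \ref{LPS} gives \PS{} for all $c < 0$ when $\mu$ is small. If $q < p^\ast$, then $(H_2)$ also holds. In that case, for $\theta < s < q$,
\[
E_\mu(u) - \frac1s E_\mu'(u)\, u \ge c \norm{u}^p + c\, |u|_q^q - C\, (1 + |u|_q^\theta).
\]
So Palais--Smale sequences are bounded, and \PS{} holds for all $c$ by the $(S)$ property. Theorem \ref{T4} now follows from Theorem \ref{T2}.

The same argument applies to \eqref{kir}, with $W = H^1_0(\Omega)$ and $p = 4$ in \eqref{Emu}. For \eqref{frac}, take $W = W^{s,p}_0(\Omega)$ with the Gagliardo norm. Then $(H_1)$ holds, and \PS{} holds below $(s/N)\, S_s^{N/sp} - C \mu$, where $S_s$ is the fractional Sobolev constant (see \cite[Section 5]{P}).
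\end{proof}

\section{Proof of Theorem \ref{T6}} \label{S4}

In this section the hypotheses of Theorem \ref{T6} are in force, and
\[
\eps = \mu^{1/(p - \sigma)}, \qquad P(u) = \frac1p \big(\norm{u}^p - \lambda |u|_p^p\big), \qquad \Phi(u) = P(u) - \frac{1}{\sigma} |u|_\sigma^\sigma.
\]
We will find a minimax level below the threshold $c^\ast + m_\mu$ of Lemma \ref{LPS}. The first step is to identify the behavior of $m_\mu$.

\begin{lemma} \label{Lres}
Let $\mu_n \to 0$ and let $u_n$ be a critical point of $E_{\mu_n}$ with negative energy. Then a subsequence of $(u_n/\eps_n)$ converges in $W$ to a critical point of $\Phi$.
\end{lemma}

\begin{proof}
By \eqref{crit}, $|u_n|_{p^\ast} \to 0$, and then the equation gives $\norm{u_n} \to 0$. Suppose that $0 < a_n \to 0$ and $w_n = u_n/a_n \wto w$. By \eqref{fest}, we have in $W^\ast$
\begin{equation} \label{resc}
- \Delta_p w_n - \lambda |w_n|^{p-2} w_n = \Big(\frac{\eps_n}{a_n}\Big)^{p - \sigma} \big(|w|^{\sigma-2} w + o(1)\big) + a_n^{p^\ast - p} |w_n|^{p^\ast - 2} w_n.
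\end{equation}
If $\eps_n/a_n$ is bounded, then $w_n \to w$ by the $(S)$ property. Taking $a_n = \eps_n$, we see that it suffices to show that $\norm{u_n}/\eps_n$ is bounded.

Suppose that it tends to infinity along a subsequence, and take $a_n = \norm{u_n}$. Then $\norm{w} = 1$ and $- \Delta_p w = \lambda |w|^{p-2} w$, which is impossible if $\lambda < \lambda_1$. If $p = 2$, testing \eqref{resc} with $w$ gives
\[
0 = (\eps_n/a_n)^{2 - \sigma} \big(|w|_\sigma^\sigma + o(1)\big) + a_n^{2^\ast - 2} \big(|w|_{2^\ast}^{2^\ast} + o(1)\big),
\]
which is also impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Suppose that the conclusion fails along a sequence $\mu_n \to 0$. By Theorem \ref{T2} (i), $m_{\mu_n} \le - c\, \eps_n^p$ with $c > 0$. Apply Lemma \ref{Lres} to critical points with energy less than $m_{\mu_n} + \eps_n^p/n$. After passing to a subsequence, we obtain a critical point $v \ne 0$ of $\Phi$ with
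\begin{equation} \label{mmu}
m_{\mu_n} = \eps_n^p\, (\Phi(v) + o(1)).
\end{equation}
By interior regularity \cite{To}, $v \in C^1(\Omega)$. Translating, and replacing $f(x,t)$ with $- f(x,-t)$ if necessary, we may assume that $0 \in \Omega$ and $v(0) > 0$.

If $\lambda < \lambda_1$, let $Y = \set{0}$ and $Z = W$. Otherwise $p = 2$, and we let $Y$ be the span of the eigenfunctions with eigenvalues at most $\lambda$, and $Z = Y^\perp$. Then $P \le 0$ on $Y$, so $\Phi$ is strictly concave on $v + Y$. Hence
\begin{equation} \label{fiber}
\Phi(w) < \Phi(v) \quad \text{for } w \in v + Y,\ w \ne v.
\end{equation}
Let $B_\delta$ denote the ball of radius $\delta$ centered at $0$. Since $\R v + Y$ is finite dimensional, we can fix $\delta_0 \le 1$ such that $\overline{B_{\delta_0}} \subset \Omega$ and no nonzero element of $\R v + Y$ vanishes outside $B_{\delta_0}$.

\medskip
\emph{Step 1: the test functions.} Let $p' = p/(p-1)$. The Aubin--Talenti functions \cite{Ta}
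\[
V(x) = c_{N,p}\, d\, \big(d^{\,p^2/(N-p)} + |x|^{p'}\big)^{-(N-p)/p}, \quad d > 0,
\]
satisfy $\int_{\R^N} |\nabla V|^p\, dx = \int_{\R^N} V^{p^\ast} dx = S^{N/p}$ and
\[
V(x) \le C d\, |x|^{-(N-p)/(p-1)}, \qquad |\nabla V(x)| \le C d\, |x|^{-(N-1)/(p-1)}.
\]
By scaling, $d^{1-p}\, V^{p^\ast - 1}$ has a mass $\kappa > 0$ independent of $d$, which concentrates at $0$ as $d \to 0$.

Fix $0 < \delta < \delta_0$, to be chosen at the end. Let $V_n$ correspond to $d = \eps_n \delta^{(N-1)/(p-1)}$, let $V_n(\delta)$ be its value on $\partial B_\delta$, and set $U_n = (V_n - V_n(\delta))^+$. Below, constants are independent of $n$ and $\delta$, while the terms $o(\cdot)$ refer to $n \to \infty$ with $\delta$ fixed. We have
\begin{equation} \label{bub}
\begin{gathered}
V_n(\delta) \le C \eps_n \delta, \qquad \int_\Omega |\nabla U_n|^{p-1} dx \le C \eps_n^{p-1} \delta^N, \qquad \norm{U_n}^p \le S^{N/p},\\
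\int_{\R^N} V_n^{p^\ast - 1} dx = \kappa\, \eps_n^{p-1} \delta^{N-1}, \qquad \int_{B_\delta} V_n^{p^\ast} dx = S^{N/p} - o(\eps_n^p).
\end{gathered}
\end{equation}
Moreover, $U_n \wto 0$, and both $\norm{U_n}^p$ and $|U_n|_{p^\ast}^{p^\ast}$ tend to $S^{N/p}$.

\medskip
\emph{Step 2: the linking.} Let $\tE_n(u) = E_{\mu_n}(\eps_n v + u)$. Then $\tE_n$ converges uniformly on bounded sets to $E_0$, the energy with $\mu = 0$. By the Br\'ezis--Lieb lemma \cite{BL},
\begin{equation} \label{split}
\tE_n(y + tU_n) \to E_0(y) + h(t), \qquad h(t) = S^{N/p} \Big(\frac{t^p}{p} - \frac{t^{p^\ast}}{p^\ast}\Big),
\end{equation}
uniformly for bounded $y \in Y$ and $t \ge 0$. Here $E_0(y) < 0$ for $y \ne 0$, and $h$ attains its maximum $c^\ast$ only at $t = 1$.

We use configuration (I) of Theorem \ref{T1}, with $\M$ the unit sphere, $r = 0$, and
\[
A_0 = \M \cap Y, \qquad B_0 = \M \cap Z, \qquad A_1 = \M \cap \set{y + tU_n : y \in Y,\, t \ge 0}.
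\]
The set $A_1$ is a closed hemisphere, and $i(A_0) = i(\M \setminus B_0) = \dim Y$. Fix $\rho$ so small that $\inf_B E_0 > 0$. For a large fixed $R$, \eqref{split} gives $\sup_A \tE_n \le o(1)$. We claim that if $\delta$ is small, then
\begin{equation} \label{claim}
\max_{A^\ast} \tE_n < c^\ast + m_{\mu_n} \quad \text{for all large } n.
\end{equation}
Given this, Theorem \ref{T1} and Lemma \ref{LPS} produce a critical point of $E_{\mu_n}$ with energy in $(0,c^\ast)$. This contradicts the choice of $\mu_n$.

So suppose that, along a subsequence, $E_{\mu_n}(z_n) \ge c^\ast + m_{\mu_n}$ at points
\[
z_n = \eps_n w_n + t_n U_n \in \eps_n v + A^\ast, \qquad w_n \in v + Y.
\]
By \eqref{split}, $t_n \to 1$ and $\eps_n w_n \to 0$. In $B_\delta$ we have $z_n = t_n V_n + (\eps_n w_n - t_n V_n(\delta))$. The convexity of $|\cdot|^{p^\ast}$ and \eqref{bub} therefore give
\begin{equation} \label{conv}
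\frac{1}{p^\ast} \int_{B_\delta} |z_n|^{p^\ast} dx \ge \frac{t_n^{p^\ast}}{p^\ast} S^{N/p} + t_n^{p^\ast - 1} \eps_n \int_{B_\delta} V_n^{p^\ast - 1} (w_n - C \delta)\, dx - o(\eps_n^p).
\end{equation}

\emph{Step 3: a bound for $w_n$.} We show that $\norm{w_n} \le C$ for large $n$. This is trivial if $Y = \set{0}$, so let $p = 2$. On $v + Y$ we have $P(w) \le C (1 + \norm{w})$, and the $C^1(\overline{B_{\delta_0}})$-norm of $w$ is at most $C \norm{w}$. By \eqref{bub} and the Poincar\'e inequality, $|U_n|_1 + |\nabla U_n|_1 \le C \eps_n$. Expanding the quadratic form $P$, we get
\[
P(z_n) \le \frac{t_n^2}{2} S^{N/2} + C \eps_n^2\, (1 + \norm{w_n}).
\]
Since $F \ge 0$ and $\eps_n w_n \to 0$, \eqref{fest} and the choice of $\delta_0$ give
\[
\mu_n \int_\Omega F(x,z_n)\, dx \ge \mu_n \int_{\Omega \setminus B_{\delta_0}} F(x,\eps_n w_n)\, dx \ge c\, \eps_n^2 \norm{w_n}^\sigma.
\]
Together with \eqref{mmu}, \eqref{bub}, and \eqref{conv}, these estimates yield
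\[
- C \eps_n^2 \le E_{\mu_n}(z_n) - c^\ast \le \eps_n^2\, \big(C\, (1 + \norm{w_n}) - c \norm{w_n}^\sigma\big).
\]
The bound follows since $\sigma > 1$. Passing to a subsequence, $w_n \to w$, where $w$ lies in a compact subset of $v + Y$ that does not depend on $\delta$.

\medskip
\emph{Step 4: the energy gain.} Outside $B_\delta$ we have $z_n = \eps_n w_n$, and this region contributes
\[
\eps_n^p\, \big(\Phi(w) + O(\delta^N) + o(1)\big)
\]
to $E_{\mu_n}(z_n)$. Inside $B_\delta$ we discard the nonpositive terms involving $\lambda$ and $F$. The inequality $|a + b|^p \le |a|^p + C (|a|^{p-1} |b| + |b|^p)$ and \eqref{bub} give
\[
\frac1p \int_{B_\delta} |\nabla z_n|^p\, dx \le \frac{t_n^p}{p} S^{N/p} + C \eps_n^p \delta^N.
\]
The middle term on the right of \eqref{conv} equals $\eps_n^p\, \big(\kappa \delta^{N-1} (w(0) - C \delta) + o(1)\big)$. Adding these contributions and using $h(t_n) \le c^\ast$ and \eqref{mmu}, we obtain
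\begin{equation} \label{gain}
\Phi(v) \le \Phi(w) - \kappa\, \delta^{N-1} w(0) + C \delta^N.
\end{equation}
If this held for arbitrarily small $\delta$, the corresponding functions $w$ would tend to $v$, by \eqref{fiber} and compactness. Then $w(0) \ge v(0)/2$ for small $\delta$, while $\Phi(w) \le \Phi(v)$. So \eqref{gain} would give $\kappa\, v(0)/2 \le C \delta$, which is false for small $\delta$. This proves \eqref{claim}.
\end{proof}

\section{Proof of Theorem \ref{T7}} \label{S5}

With $P$ as in Section \ref{S4}, let
\[
\Phi_s(u) = P(u) - \frac1s |u|_s^s \quad (p < s \le p^\ast), \qquad K(u) = \Big(\frac{1}{p^\ast} |u|_{p^\ast}^{p^\ast}\Big)^{p/p^\ast},
\]
and define $Q$ and $\Sigma_t$ as in Section \ref{S3}. The functional $K$ is not weakly continuous. However, \eqref{gard} holds by H\"older's inequality, so Lemma \ref{LM} remains valid, and $i(\Sigma_t) \to \infty$ as before. We first show that the index is still finite.

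\begin{lemma} \label{Lfin}
We have $i(\Sigma_t) < \infty$ for every $t > 0$.
\end{lemma}

\begin{proof}
Extend $u \in W$ by zero. For a dyadic cube $D \subset \R^N$, let $u_D$ be the mean of $u$ on $D$ and let $\ell_D(u) = |D|^{1/p^\ast} u_D$, so that $|\ell_D(u)| \le |u|_{p^\ast}$. Let $M$ be the dyadic maximal operator.

Given $\delta > 0$, let $n_j$ be the number of cubes of side $2^{-j}$ with $|\ell_D(u)| \ge \delta$. On these cubes $Mu \ge \delta\, 2^{jN/p^\ast}$. Hence
\begin{equation} \label{sparse}
\sum_{j \in \Z} n_j \le \sum_{j \in \Z} 2^{jN} \big|\big\{Mu \ge \delta\, 2^{jN/p^\ast}\big\}\big| \le 2 \delta^{-p^\ast} |Mu|_{p^\ast}^{p^\ast} \le C \delta^{-p^\ast} \norm{u}^{p^\ast}.
\end{equation}
So the numbers $|\ell_D(u)|$ have a decreasing rearrangement $a_1(u) \ge a_2(u) \ge \cdots$. Each $a_j$ is even and Lipschitz continuous on $W$.

Next we derive an improved Sobolev inequality (compare \cite{Le}) by Hedberg's method \cite{He}. Summing the Poincar\'e inequality over nested cubes shows that for a.a.\ $x$ and every dyadic cube $D \ni x$ of side $h$,
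\[
|u(x)| \le |u(x) - u_D| + |u_D| \le C h\, M(|\nabla u|)(x) + a_1(u)\, h^{-N/p^\ast}.
\]
Optimizing in $h$ and integrating gives $|u|_{p^\ast}^{p^\ast} \le C a_1(u)^{p^\ast - p} \norm{u}^p$.

By \eqref{gard}, $|u|_{p^\ast}$ is bounded away from zero on $\Sigma_t$. So there is $\delta > 0$ with $a_1 \ge \delta$ on $\Sigma_t$. By \eqref{sparse}, there is $n$ with $a_{n+1} < \delta$ on $\Sigma_t$.

Fix an enumeration of the cubes. On the open set where $a_j > a_{j+1}$, the collection of the $j$ cubes with the largest $|\ell_D(u)|$ is locally constant and is the same for $u$ and $-u$. Let $e_j(u)$ be the sign of $\ell_D(u)$ for the first of these cubes, and let $e_j = 0$ outside this open set. Then
\[
u \mapsto \big(e_j(u)\, (a_j(u) - a_{j+1}(u))\big)_{j=1}^n
\]
is an odd continuous map from $\Sigma_t$ to $\R^n \setminus \set{0}$.
\end{proof}

\begin{lemma} \label{Lwin}
Given $m$, there are $b, \delta > 0$, $s_0 \in (p,p^\ast)$, and disjoint compact intervals $L_1,\dots,L_m \subset (0,b)$ with the following property. If $s_0 \le s < p^\ast$ and $\tE \in C^1(W,\R)$ satisfies $\sup_W |\tE - \Phi_s| \le \delta$ and \PS{} for all $c \in (0,b)$, then $\tE$ has a critical value in each $L_j$.
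\end{lemma}

\begin{proof}
Given $t_0 > 0$, use Lemma \ref{Lfin} to choose $t_0 < t_1' < t_1 < t_2$ with $i(\Sigma_{t_1'}) = i(\Sigma_{t_2}) = k \ge 1$. The set $\set{u \in \Sigma : Q(u) < t_1}$ has index $k$. It is open in $\Sigma$, so its cohomology, and that of its quotient, agrees with singular cohomology. Hence $\omega^{k-1}$ is nonzero on some singular cycle, and the set contains a compact symmetric subset $A_0$ of index $k$.

Take $e \in \Sigma \setminus A_0$ and let $A_1$ be the radial projection of the union of the segments joining $A_0$ to $e$. Then $A_1$ is compact and $A_0$ is contractible in it. Choose $t_3 > \max \set{t_2,\max_{A_1} Q}$, project $A_0$ and $A_1$ onto the set $\M$ of Lemma \ref{LM}, and let $B_0 = \M \cap \set{Q \ge t_2}$. With $r$, $\rho$, and $R$ as in the proof of Theorem \ref{T2} (ii), the inequalities \eqref{psi} hold for $\Phi_{p^\ast}$.

As $s \to p^\ast$, $\Phi_s \to \Phi_{p^\ast}$ uniformly on the compact set $A^\ast$. By Young's inequality, $\Phi_s \ge \Phi_{p^\ast} - (1/s - 1/p^\ast)\, |\Omega|$ on $W$. So if $s$ is close to $p^\ast$ and $\delta$ is small, Theorem \ref{T1} (I) gives a critical value of $\tE$ in $[\psi(t_1),\psi(t_3 + 1)]$. Repeat this $m$ times, each time with $t_3 + 1$ in place of $t_0$, and take $b$ above all these intervals.
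\end{proof}

Fix $m$ and let $b$ be as in Lemma \ref{Lwin}. At a critical point of $\Phi_s$ we have $\Phi_s(u) = (1/p - 1/s)\, |u|_s^s$. So the critical points with $\Phi_s \le b + 1$ are bounded in $W$, uniformly for $s$ near $p^\ast$. By $(C)$, the set
\[
\K = \set{u \in W : \Phi_{p^\ast}'(u) = 0,\ \Phi_{p^\ast}(u) \le b + 1}
\]
is compact. Write $F(u) = \int_\Omega F(x,u)\, dx$.

\begin{lemma} \label{Lloc}
There is $\eta > 0$ with the following property. If $\mu \ge 0$, $s_n \nearrow p^\ast$, $\dist(u_n,\K) \le 3 \eta$, and $\Phi_{s_n}'(u_n) - \mu F'(u_n) \to 0$, then $(u_n)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Passing to a subsequence, $u_n \wto u$, $u_n \to u$ a.e., and $\norm{u_n - u} \to \ell$. Since $\K$ is compact, $\ell \le 6 \eta$. The sequence $(\Delta_p u_n)$ is the sum of a bounded sequence in $L^1(\Omega)$ and a null sequence in $W^\ast$. So $\nabla u_n \to \nabla u$ a.e.\ along a further subsequence, by Boccardo and Murat \cite{BM}. Let $w_n = u_n - u$. The Br\'ezis--Lieb lemma gives
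\[
\langle - \Delta_p u_n,w_n \rangle = \norm{u_n}^p - \norm{u}^p + o(1) = \ell^p + o(1).
\]
On the other hand, testing the equation with $w_n$ gives
\[
\langle - \Delta_p u_n,w_n \rangle \le \int_\Omega \big(1 + |u_n|^{p^\ast - 1}\big) |w_n|\, dx + o(1) \le 2^{p^\ast - 1} |w_n|_{p^\ast}^{p^\ast} + o(1).
\]
Hence $\ell^p \le C \ell^{p^\ast}$ with $C = C(N,p)$. This forces $\ell = 0$ if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T7}]
If $s_n \nearrow p^\ast$ and $u_n \to u$ in $W$, then $\Phi_{s_n}(u_n) \to \Phi_{p^\ast}(u)$ and $\Phi_{s_n}'(u_n) \to \Phi_{p^\ast}'(u)$. So there is $\kappa > 0$ such that the following hold for all $s < p^\ast$ sufficiently close to $p^\ast$:
\begin{enumerate}
\item[(a)] $\norm{\Phi_s'(u)} \ge \kappa$ if $\eta \le \dist(u,\K) \le 3 \eta$ and $\Phi_s(u) \le b + 1$,
\item[(b)] every critical point of $\Phi_s$ with $\Phi_s(u) \le b + 1$ satisfies $\dist(u,\K) < \eta$.
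\end{enumerate}
Indeed, a sequence violating (a) or (b) would have a subsequence converging to a point of $\K$, by Lemma \ref{Lloc} or by $(C)$, respectively.

Cover $\K$ by balls of radius $\eta$ centered at $z_1,\dots,z_n \in \K$. Let $\vartheta : \R \to [0,1]$ be smooth, with $\vartheta(t) = 1$ for $t \le (2 \eta)^p$ and $\vartheta(t) = 0$ for $t \ge (3 \eta)^p$. Set
\[
\chi(u) = 1 - \prod_{j=1}^n \big(1 - \vartheta(\norm{u - z_j}^p)\big), \qquad \tE_s = \Phi_s - \mu \chi F.
\]
Then $\chi = 1$ where $\dist(u,\K) < \eta$, and $\chi = 0$ where $\dist(u,\K) > 3 \eta$. The functional $\chi F$ is $C^1$, and it and its derivative are bounded on $W$.

Fix $\mu > 0$ so small that $\mu\, |\chi F| \le \min \set{\delta,1}$ and $\mu \norm{(\chi F)'} \le \kappa/2$ on $W$, with $\delta$ as in Lemma \ref{Lwin}. This restriction does not depend on $s$. By (a), a \PS{} sequence for $\tE_s$ with $c < b$ eventually lies in the union of the open sets
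\[
\set{\dist(u,\K) < \eta} \quad \text{and} \quad \set{\dist(u,\K) > 3 \eta}.
\]
On these sets $\tE_s$ coincides with the subcritical functionals $\Phi_s - \mu F$ and $\Phi_s$, respectively. So $\tE_s$ satisfies \PS{} for $c < b$.

By Lemma \ref{Lwin}, $\tE_s$ has critical points $u_{j,s}$ with $\tE_s(u_{j,s}) \in L_j$ for $j = 1,\dots,m$. By (a) and (b), $\dist(u_{j,s},\K) < \eta$, so they are critical points of $\Phi_s - \mu F$. Now let $s \nearrow p^\ast$ with $\mu$ fixed. By Lemma \ref{Lloc}, $u_{j,s}$ converges along a subsequence to a critical point $u_j$ of $E_\mu$ with $E_\mu(u_j) \in L_j$. The intervals $L_j \subset (0,b)$ are disjoint, so these $m$ solutions have distinct positive energies.
\end{proof}

\end{document}
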